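\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\swapnumbers
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\aff}{aff}

\title{Uniformly acyclic complexes and exactness of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guentner and Niblo showed that a countable group acting on a finite
dimensional $\CAT(0)$ cube complex is exact when its vertex stabilisers
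are. We show that neither the cubes nor the curvature are needed: the
conclusion holds for every simplicial complex which is finite
dimensional, has finite homological filling functions and has
Property~$A$. None of these three hypotheses can be omitted. The third
follows from the other two when the complex is non-positively curved in
a weak, coarse sense, so that the theorem applies to all finite
dimensional systolic and Helly complexes, locally finite or not. We also
obtain a sharp bound for the asymptotic dimension of the group. The main
step is the construction, without curvature, of a centre for each
bounded set of vertices.
\end{abstract}

\maketitle

\section{Introduction}

A metric space $V$ has {\it Property $A$\/} if, given $R>0$ and
$\varepsilon>0$, one can find $S>0$ and attach to each $x\in V$ a
finitely supported probability measure $f_x$ on $V$ so that:
\begin{enumerate}
\item $f_x$ vanishes outside the ball $B_S(x)$;
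\item $\|f_x-f_y\|_1<\varepsilon$ whenever $d(x,y)\leq R$.
\end{enumerate}
The notion goes back to Yu \cite{Yu}. For a countable group with a proper
left invariant metric it is equivalent to exactness \cite{HR,Oz}, and we
shall use both names.

Suppose that a countable group $\Gamma$ acts isometrically on a space with
Property~$A$, and fix a base point $o$. It is known that $\Gamma$ is exact
provided that all of the {\it coarse stabilisers\/}
\[
  W_R=\{\,g\in\Gamma : d(o,go)\leq R\,\}
\]
have Property $A$ \cite{DG}. When the space is not locally finite these
sets can be far more complicated than the stabilisers of points. Guentner
and Niblo, building on \cite{BCGNW} and on an idea of Ozawa \cite{Oz2},
proved that for an action on a finite dimensional $\CAT(0)$ cube complex
it is nevertheless enough that the vertex stabilisers be exact \cite{GN}.
Horbez and Huang proved the corresponding theorem for piecewise hyperbolic
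$\CAT(-1)$ complexes with finitely many shapes \cite{HH}. For proper
actions exactness has been obtained for buildings \cite{Lec}, for
uniformly locally finite fit systolic complexes \cite{BCGO} and, in the
cocompact case, for proper $\CAT(0)$ spaces \cite{Had}.

All of these results rest on some form of non-positive curvature. In this
paper we show that the passage from vertex stabilisers to coarse
stabilisers is a matter of homology. Call a connected simplicial complex
{\it uniformly acyclic\/} if for every $a$ there is $b$ such that each
mod~$2$ cycle of positive dimension with at most $a$ simplices bounds a
chain with at most $b$ simplices. Nothing is assumed about the growth of
$b$. Our complexes need not be locally finite, and our actions need not
be cocompact.

\begin{thma}
Let a countable group $\Gamma$ act on a finite dimensional, uniformly
acyclic simplicial complex $X$. The coarse stabilisers have Property $A$
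if and only if the vertex stabilisers are exact. Consequently, if $X$ has
Property $A$, then $\Gamma$ is exact if and only if its vertex
stabilisers are.
\end{thma}

The last assertion is false if any one of the three hypotheses on $X$ is
removed. Nor can uniform acyclicity be replaced by contractibility: we
exhibit a non-exact group acting cocompactly, with free stabilisers, on a
contractible complex of finite diameter. The example also shows that the
permanence statement for Property $A$ in \cite{Bell}, which concerns
arbitrary finite developable complexes of groups, requires a further
hypothesis.

Curvature enters only as a means of verifying Property $A$ for $X$, and a
very weak form suffices. We call $X$ {\it coarsely conical\/} if, up to
bounded error, it can be shrunk by any factor towards any vertex; the
definition is in Section~\ref{complexes}.

\begin{thmb}
A finite dimensional, uniformly acyclic, coarsely conical complex has
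Property $A$. Hence a countable group acting on such a complex is exact
if and only if its vertex stabilisers are.
\end{thmb}

Theorem B applies to every finite dimensional systolic complex, to every
Helly graph with cliques of bounded size, and to every finite dimensional,
uniformly acyclic complex which is Gromov hyperbolic. It also covers
$\CAT(0)$ complexes with finitely many shapes, and so contains the
permanence theorems of \cite{GN} and \cite{HH}.

Our method is not particular to exactness. In both theorems coarse
embeddability in Hilbert space is also inherited from the vertex
stabilisers, and we have the following quantitative result.

\begin{thmc}
If a countable group $\Gamma$ acts on a finite dimensional, uniformly
acyclic complex $X$, with vertex stabilisers $\Gamma_v$, then
\[
  \asdim\Gamma\leq \asdim X+\sup_v\,\asdim\Gamma_v .
\]
If $X$ is Gromov hyperbolic then $\asdim X$ is finite.
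\end{thmc}

In the setting of \cite{GN} this gives the sharp bound
$\dim X+\sup_v\asdim\Gamma_v$, which for trees goes back to Bell and
Dranishnikov \cite{BD1,BD2}.

Section~\ref{complexes} contains the definitions and the basic examples.
In Section~\ref{centres}, the core of the paper, we construct substitutes
for the circumradius and circumcentre of a bounded set. From these we
build weight functions in Section~\ref{weights}, and use them to study the
coarse geometry of $X$. In Section~\ref{permanence} we analyse the coarse
stabilisers and complete the proofs of the three theorems. Applications
and counterexamples are collected in Section~\ref{applications}.

\section{Simplicial complexes}\label{complexes}

Throughout, $X$ is a connected simplicial complex with vertex set $V$ and
edge-path metric $d$. Coarse properties of $X$ are those of $(V,d)$, balls
are closed, and groups act by simplicial automorphisms. Chains have
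coefficients in $\Z/2$. Thus a chain is a finite set of simplices of one
dimension, and its {\it size\/} is the number of these. A cycle is the sum
of its connected components, so to verify uniform acyclicity it is enough
to fill connected cycles.

We say that $X$ is {\it coarsely conical\/} if there are a metric $d'$ on
$V$, a constant $C$, and maps $\sigma_{b,t}\colon V\to V$ for $b\in V$ and
$0<t\leq1$, such that the identity $(V,d)\to(V,d')$ is a coarse
equivalence and
\begin{align}
  d'(\sigma_{b,t}(x),x)&\leq(1-t)\,d'(b,x)+C, \label{cone1}\\
  d'(\sigma_{b,t}(x),\sigma_{b,t}(y))&\leq Ct\,d'(x,y)+C \label{cone2}
\end{align}
for all $x,y\in V$. None of these data is required to be invariant under
automorphisms. The condition is a variant of the coarse convexity of
Fukaya and Oguni \cite{FO}.

Recall that a {\it conical bicombing\/} of a metric space $(Y,d')$ is a
choice of constant speed geodesics $\gamma_{xy}\colon[0,1]\to Y$ from $x$
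to $y$ with
\[
  d'(\gamma_{xy}(t),\gamma_{x'y'}(t))\leq(1-t)\,d'(x,x')+t\,d'(y,y').
\]
The geodesics of a $\CAT(0)$ space form one. If $V$ is a coarsely dense
subset of such a space, and $d'$ is coarsely equivalent to $d$ on $V$,
then $X$ is coarsely conical: let $\sigma_{b,t}(x)$ be a vertex near
$\gamma_{bx}(t)$. The injective hull of any metric space has a conical
bicombing \cite{Lang}, and $V$ is coarsely dense in its injective hull if
the $1$-skeleton is Gromov hyperbolic \cite{Lang} or Helly \cite{CCGHO}.
In both cases, therefore, $X$ is coarsely conical.

Here a connected graph is {\it Helly\/} if every family of pairwise
intersecting balls has a common vertex. A complex is {\it systolic\/} if
it is flag and simply connected, and no vertex link contains an induced
cycle of length $4$ or $5$. The {\it standard metric\/} on $X$ is the path
metric in which every simplex is regular Euclidean of side $1$.

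\begin{prop}\label{examples}
A finite dimensional complex $X$ is uniformly acyclic and coarsely conical
in each of the following cases:
\begin{enumerate}
\item $X$ has a metric, bi-Lipschitz equivalent to the standard one, which
  admits a conical bicombing;
\item $X$ is systolic;
\item $X$ is the clique complex of a Helly graph;
\item $X$ is contractible, two dimensional, and satisfies a linear
  isoperimetric inequality for edge loops.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be a connected cycle of dimension $k\geq1$, let $\Sigma$ be the
union of its simplices, and let $b$ be a vertex of $\Sigma$. In this proof
{\it bounded\/} means bounded in terms of $X$ and the size of $z$. The
vertices of $\Sigma$ lie in $B_r(b)$ for a bounded integer $r\geq1$.

We use two standard facts. First, by Sperner's lemma, a map sending each
vertex of an iterated barycentric subdivision of $\Sigma$ to a vertex of
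its carrier takes the subdivision of $z$ back to $z$. Second, an ordering
of the vertices of $\Sigma$ gives a triangulation of $\Sigma\times[0,1]$,
with simplices
\[
  (v_0,0),\dots,(v_i,0),(v_i,1),\dots,(v_k,1)
\]
for each simplex $v_0<\dots<v_k$ of $z$. Their sum is the {\it prism\/}
on $z$, a chain with boundary $z\times0+z\times1$.

(1) The barycentric coordinates are uniformly Lipschitz, and at each point
one of them is at least $1/(\dim X+1)$. The cover by open stars therefore
has a positive Lebesgue number. Listing stars along a geodesic, we see
that the given metric is coarsely equivalent to $d$ on $V$, so that $X$ is
coarsely conical. The map $(x,t)\mapsto\gamma_{bx}(t)$ on
$\Sigma\times[0,1]$ has bounded Lipschitz constant. Hence it has a
simplicial approximation after a bounded number of barycentric
subdivisions. The approximation is constant on $\Sigma\times0$, and on
$\Sigma\times1$ it sends each vertex to a vertex of its carrier. The image
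of the subdivided prism is a filling of $z$ of bounded size.

(2) Osajda and Przytycki construct, for all vertices $b$ and $x$, an edge
geodesic $b=x_0,\dots,x_p=x$, in such a way that any two of these with the
same initial vertex satisfy
\[
  d(x_{\lfloor tp\rfloor},y_{\lfloor tq\rfloor})\leq t\,d(x_p,y_q)+C,
  \qquad 0\leq t\leq1,
\]
with $C\geq 1$ universal \cite{OP}. We may thus take
$\sigma_{b,t}(x)=x_{\lfloor tp\rfloor}$.

To fill $z$ we use the projection lemma \cite{JS}: if all vertices of a
simplex $\tau$ are at distance $r$ from $b$, then the vertices of
$B_{r-1}(b)$ adjacent to all of them form a non-empty simplex $\pi(\tau)$.
For each simplex $\tau$ of $\Sigma$ choose a vertex $a(\tau)\in\tau$.
Choose also $g(\tau)\in\tau\cap B_{r-1}(b)$ if this set is non-empty, and
$g(\tau)\in\pi(\tau)$ otherwise. Given $\tau_0\subset\dots\subset\tau_k$,
the vertices $g(\tau_j)$ all lie in $\tau_k$ if $\tau_0$ meets
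$B_{r-1}(b)$, and all lie in $\pi(\tau_0)$ if it does not. Further,
$g(\tau_j)$ is equal or adjacent to each vertex of $\tau_j$. As $X$ is
flag,
\[
  a(\tau_0),\dots,a(\tau_i),g(\tau_i),\dots,g(\tau_k)
\]
span a simplex. We obtain a simplicial map defined on the prism on the
barycentric subdivision of $z$. It shows that $z$ is homologous, by a
chain of bounded size, to a cycle of bounded size in $B_{r-1}(b)$.
Connectedness of $z$ was not used in this step, and $r$ such steps lead
to the zero cycle.

(3) Only the filling remains to be found. Triangulate $\Sigma\times[0,r]$
as a stack of $r$ prisms. Map the vertices of $\Sigma\times0$ to $V$ by
inclusion, and those of $\Sigma\times r$ to $b$. This partial map $f$ does
not increase edge-path distances. It extends with the same property to any
further vertex $w$, because the balls of radius $d(u,w)$ about the points
$f(u)$ already defined meet pairwise. The full extension is simplicial
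since $X$ is flag, and the image of the stack fills $z$.

(4) There are no non-zero $2$-cycles, and a $1$-cycle is a sum of
edge-disjoint loops. So $X$ is uniformly acyclic. It is Gromov hyperbolic
by \cite[III.H.2.9]{BH}.
\end{proof}

\section{Centres}\label{centres}

In a complete $\CAT(0)$ space, enlarging a bounded set either increases
its circumradius or leaves its circumcentre where it was. We shall
reproduce this behaviour in a uniformly acyclic complex. The centre will
be a finite set of vertices, and the radius will be replaced by a
{\it height\/} which takes only finitely many values.

\begin{thm}\label{centre}
Let $X$ be finite dimensional and uniformly acyclic, and let $R\geq0$.
There is an integer $L$ with the following property. To each non-empty
$A\subset V$ of diameter at most $R$ one can assign an integer
$h(A)\in\{1,\dots,L\}$ and a non-empty finite set $K(A)\subset V$ so that:
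\begin{enumerate}
\item if $A\subset A'$ then $h(A)\leq h(A')$;
\item if $A\subset A'$ and $h(A)=h(A')$ then $K(A)=K(A')$;
\item $K(A)\subset B_L(x)$ for every $x\in A$;
\item $h(gA)=h(A)$ and $K(gA)=gK(A)$ for every automorphism $g$ of $X$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section. Let $G$ be the automorphism
group of $X$. In order to make equivariant choices we pass to the set
$P=G\times V$, on which the diagonal action of $G$ is free. Write
$p\colon P\to V$ for the projection, and call a subset of $P$
{\it small\/} if its image has diameter at most $R$.

To each tuple $(x_0,\dots,x_i)$ in $P$, repetitions allowed, we assign an
$i$-chain $c(x_0,\dots,x_i)$ of $X$. Put $c(x_0)=p(x_0)$, and for $i\geq1$
take a chain of least size satisfying
\begin{equation}\label{chain}
  \partial c(x_0,\dots,x_i)=\sum_{j=0}^i c(x_0,\dots,\widehat{x_j},\dots,x_i).
\end{equation}
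For $i=1$ this is a geodesic edge path, possibly empty. For $i\geq2$ the
right hand side is a cycle of positive dimension, so a solution exists.
We make the choice on one tuple from each $G$-orbit and extend
equivariantly.

The {\it hull\/} $S(B)\subset V$ of a set $B\subset P$ consists of the
vertices of all simplices occurring in the chains $c(x_0,\dots,x_i)$ with
$x_0,\dots,x_i\in B$. It contains $p(B)$, increases with $B$, and depends
equivariantly on $B$. It spans a connected subgraph: by minimality every
component of $c(x_0,\dots,x_i)$ meets the right hand side of
(\ref{chain}). Finally, for tuples in a small set, uniform acyclicity
bounds the size of $c(x_0,\dots,x_i)$ by induction on $i$, and the chain
is zero when $i>\dim X$. So there is a function $\beta$ such that
\begin{equation}\label{hull}
  |S(B)|\leq\beta(a)\quad\text{whenever $B$ is small and $|B|\leq a$.}
\end{equation}

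Put $k=\dim X+2$. Our first lemma is a form of the topological Helly
theorem, and is proved in the manner of Sperner's lemma.

\begin{lem}\label{helly}
For any $x_1,\dots,x_k\in P$, the $k$ hulls $S_j=S(\{x_i:i\neq j\})$ have
a vertex in common.
\end{lem}

\begin{proof}
If not, choose for each $v\in V$ an index $\lambda(v)$ with
$v\notin S_{\lambda(v)}$. This defines a simplicial map $\lambda$ from $X$
to the simplex with vertices $1,\dots,k$. For a face $I$ of that simplex
let $c_I$ be the chain assigned to $(x_i)_{i\in I}$, taken in increasing
order. If $j\notin I$ then every vertex of $c_I$ is in $S_j$, and so is
not mapped to $j$. Thus $\lambda_*c_I$ is a chain of dimension $|I|-1$ in
the face $I$, and is either $0$ or $I$. It is $I$ when $|I|=1$. By
induction and (\ref{chain}) we have
$\partial\lambda_*c_I=\partial I\neq0$ for larger $I$, so that
$\lambda_*c_I=I$ always. But for $I=\{1,\dots,k\}$ the chain $c_I$ has
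dimension $\dim X+1$, and is zero.
\end{proof}

We now bring in the bound (\ref{hull}) by means of Ramsey's theorem. For
a different combination of chain maps and Ramsey's theorem in Helly
theory see \cite{GPPTW}.

\begin{lem}\label{radon}
There is an integer $N$ such that, for every sequence $x_1,\dots,x_N$ in a
small set, some $j\in\{2,\dots,N\}$ satisfies
\[
  S(\{x_1,\dots,x_{j-1}\})\cap S(\{x_j,\dots,x_N\})\neq\emptyset.
\]
\end{lem}

\begin{proof}
For each $k$ element set $I\subset\{1,\dots,N\}$, Lemma~\ref{helly}
provides a vertex
\[
  m(I)\in\bigcap_{j\in I}S(\{x_i:i\in I,\ i\neq j\}).
\]
Colour a set $J=\{j_0<\dots<j_k\}$ by the set of those
$l\in\{1,\dots,k\}$ for which
$m(J\setminus\{j_{l-1}\})=m(J\setminus\{j_l\})$. There are $2^k$ colours.
If $N$ is large enough, in terms of $k$ and $\beta(k)$ alone, there is a
set $H$ of $2k+\beta(k)$ indices all of whose $k+1$ element subsets have
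the same colour.

We claim that this colour is $\{1,\dots,k\}$. Given $l$, let $I_0$ consist
of the $l-1$ smallest and the $k-l$ largest elements of $H$. There are
more than $\beta(k)$ indices $i\in H\setminus I_0$, and for each of them
$m(I_0\cup\{i\})$ belongs to $S(\{x_j:j\in I_0\})$. By (\ref{hull}) two
of them, $i<i'$, give the same vertex. So $l$ belongs to the colour of
$I_0\cup\{i,i'\}$, which proves the claim.

It follows that $m$ agrees on any two $k$ element subsets of $H$ which
differ in a single element, and hence on all $k$ element subsets of $H$.
Comparing the first $k$ elements of $H$ with the next $k$ proves the
lemma.
\end{proof}

A {\it configuration of order $0$\/} is a one point subset of $P$. A
{\it configuration of order $q+1$\/} is a union of two configurations of
order $q$ whose hulls are disjoint. Thus a configuration of order $q$ has
at most $2^q$ points, and a configuration of order $q+r$ contains $2^r$
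configurations of order $q$ with pairwise disjoint hulls.

\begin{lem}\label{order}
There is an integer $Q$ such that every small configuration has order
less than $Q$.
\end{lem}

\begin{proof}
Choose $r$ with $2^r>\beta(N)$ and put $Q=Nr$. If the lemma fails there is
a small configuration $B_1$ of order $Q$. Pick $x_1\in B_1$. We construct
configurations $B_1\supset\dots\supset B_N$, with $B_j$ of order
$Q-(j-1)r$, and points $x_j\in B_j$. Given $B_{j-1}$, it contains $2^r$
configurations of the next required order with pairwise disjoint hulls.
By (\ref{hull}) one of these hulls misses $S(\{x_1,\dots,x_{j-1}\})$. Let
$B_j$ be the corresponding configuration, and $x_j$ any point of it. Since
$x_j,\dots,x_N$ all lie in $B_j$, the resulting sequence contradicts
Lemma~\ref{radon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centre}]
Put $M=\beta(2^Q)$. Given $A$, let $q(A)<Q$ be the largest order of a
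configuration contained in the small set $p^{-1}(A)$. Let $\cF(A)$ be the
family of hulls of the configurations of order $q(A)$ in $p^{-1}(A)$. Each
member of $\cF(A)$ has at most $M$ vertices and, by the maximality of
$q(A)$, any two members intersect.

Let $\cT(A)$ be the family of all sets of at most $M$ vertices which meet
every member of $\cF(A)$. It contains $\cF(A)$, and it does not contain
the empty set. It has at most $M^M$ members which are minimal under
inclusion, by the following argument of Erd\H{o}s and Lov\'asz \cite{EL}.
For each set $T$ which misses some member of $\cF(A)$ fix such a member
$F_T$. Starting from $T=\emptyset$, repeatedly add to $T$ a vertex of
$F_T$, stopping after $M$ steps or when $T\in\cT(A)$. There are at most
$M^M$ outcomes. Every minimal member $T_0$ of $\cT(A)$ is among them,
since at each step we may choose a vertex of $F_T\cap T_0$.

Define $K(A)$ to be the union of the minimal members of $\cT(A)$. Let
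$n_s(A)$ be the number of minimal members having $s$ elements, and
consider the vector
\[
  \bigl(q(A),-n_1(A),\dots,-n_M(A)\bigr)
  \in\{0,\dots,Q-1\}\times\{-M^M,\dots,0\}^M.
\]
Define $h(A)$ to be its position in the lexicographic ordering of this
finite set. Take $L$ larger than both $M+R$ and the cardinality of the
set.

Property (4) holds because the hull is equivariant. A vertex of a minimal
member of $\cT(A)$ belongs to some member of $\cF(A)$, which is a
connected set of at most $M$ vertices meeting $A$. This gives (3).

For (1) and (2) let $A\subset A'$, so that $q(A)\leq q(A')$. If this
inequality is strict then $h(A)<h(A')$. Otherwise $\cF(A)\subset\cF(A')$,
and so $\cT(A')\subset\cT(A)$. If the last two families are equal then $A$
and $A'$ have the same height and centre. If they are not, let $T$ be a
member of $\cT(A)\setminus\cT(A')$ of least cardinality, say $s$. The two
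families have the same members of cardinality less than $s$. Hence
$n_i(A)=n_i(A')$ for $i<s$, and each minimal member of $\cT(A')$ of
cardinality $s$ is minimal in $\cT(A)$. The set $T$ is also minimal in
$\cT(A)$: a proper subset belonging to $\cT(A)$ would belong to $\cT(A')$,
and then so would $T$. Thus $n_s(A')<n_s(A)$, and $h(A)<h(A')$.
\end{proof}

\begin{rem}
In particular, a group of automorphisms of $X$ which has a bounded orbit
$A$ preserves $K(A)$, and so has a finite orbit.
\end{rem}

\section{Weight functions}\label{weights}

In this section $X$ is finite dimensional and uniformly acyclic. We obtain
weight functions by letting a ball grow and recording how long the centre
of its image stays in each position.

\begin{lem}\label{partition}
Let $R$ and $L$ be as in Theorem~\ref{centre}. Let $(Y,d')$ be a metric
space, let $\rho>0$, and let $f\colon Y\to V$ satisfy $d(f(x),f(y))\leq R$
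whenever $d'(x,y)\leq2\rho$. Then there are functions
$\phi_\alpha\colon Y\to[0,1]$ and vertices $v_\alpha\in V$ such that:
\begin{enumerate}
\item at each point at most $L$ of the $\phi_\alpha$ are non-zero, and
  their sum is $1$;
\item $|\phi_\alpha(x)-\phi_\alpha(y)|\leq2d'(x,y)/\rho$;
\item if $\phi_\alpha(x)\neq0$ then $d(v_\alpha,f(x))\leq L$.
\end{enumerate}
\end{lem}

\begin{proof}
The indices are the pairs $\alpha=(i,K)$, with $1\leq i\leq L$ and $K$ a
non-empty finite set of vertices, and $v_\alpha$ is any vertex of $K$. For
$0\leq r\leq\rho$ the set $A(x,r)=f(B_r(x))$ has diameter at most $R$. Put
\[
  I_\alpha(x)=\{\,r\in[0,\rho]:(h(A(x,r)),K(A(x,r)))=\alpha\,\}.
\]
By Theorem~\ref{centre}(1) and (2) these sets divide $[0,\rho]$ into at
most $L$ intervals. Let $\phi_\alpha(x)$ be the length of $I_\alpha(x)$
divided by $\rho$. Then (1) is clear, and (3) follows from
Theorem~\ref{centre}(3).

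Let $\delta=d'(x,y)$. If $r_1,r_2\in I_\alpha(x)$ and
$r_1+\delta\leq r\leq r_2-\delta$ then
\[
  A(x,r_1)\subset A(y,r)\subset A(x,r_2).
\]
The three sets have the same height, hence the same centre, and
$r\in I_\alpha(y)$. Therefore
$\phi_\alpha(y)\geq\phi_\alpha(x)-2\delta/\rho$, and (2) follows by
symmetry.
\end{proof}

For hyperbolic complexes this is already enough.

\begin{prop}\label{hyperbolic}
If $X$ is Gromov hyperbolic then it has finite asymptotic dimension.
\end{prop}

\begin{proof}
Fix a vertex $o$. By hyperbolicity there is $R$ such that geodesics from
$o$ to $x$ and to $y$ remain within distance $R$ of each other up to time
$\frac12(d(o,x)+d(o,y)-d(x,y))$. For integers $\rho\geq1$ and $j\geq0$ let
\[
  Y_j=\{\,x\in V: j\rho\leq d(o,x)<(j+2)\rho\,\}.
\]
For $x\in Y_j$ let $f(x)$ be the vertex at distance $\max(j-1,0)\rho$ from
$o$ on a chosen geodesic to $x$. Lemma~\ref{partition} applies to $f$. The
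sets $\{\phi_\alpha>0\}$ cover $Y_j$ with multiplicity at most $L$, and
have diameter at most $6\rho+2L$. Taking all $j$ together we get a
uniformly bounded cover of $V$ of multiplicity at most $2L$. A non-empty
set of diameter less than $\rho/(2L)$ lies in some $Y_j$. At any one of
its points some $\phi_\alpha$ is at least $1/L$, and this $\phi_\alpha$ is
positive on the whole set. Since $L$ does not depend on $\rho$, we have
$\asdim X\leq2L-1$.
\end{proof}

In general we use the weight functions as the steps of a Markov chain
which travels from the base vertex towards $x$. The chains for two nearby
targets differ by about $1/n$ at step $n$, and these errors are not
summable. Their squares are, and so, as in Kakutani's theorem on product
measures \cite{Kak}, we compare probability measures by their Hellinger
affinity
\[
  \aff(\mu,\nu)=\sum_v\sqrt{\mu(v)\nu(v)}
   =1-\tfrac12\|\sqrt\mu-\sqrt\nu\|_2^2 .
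\]
The Cauchy--Schwarz inequality gives
$\|\mu-\nu\|_1\leq2\|\sqrt\mu-\sqrt\nu\|_2$. It also gives, for Markov
kernels $P$ and $P'$,
\begin{equation}\label{affinity}
  \aff(\mu P,\nu P')\geq
   \sum_b\sqrt{\mu(b)\nu(b)}\,\aff\bigl(P(b,\cdot),P'(b,\cdot)\bigr).
\end{equation}

\begin{thm}\label{propertyA}
If $X$ is coarsely conical then it has Property $A$.
\end{thm}

\begin{proof}
Let $d'$, $C$ and $\sigma_{b,t}$ be as in the definition. It suffices to
treat $(V,d')$. Choose $R$ so that $d'\leq5C$ implies $d\leq R$, and let
$L$ be as before. We write $\delta=d'(x,y)$ throughout.

Fix $b\in V$ and an integer $n\geq2$. By (\ref{cone2}),
Lemma~\ref{partition} applies with $f=\sigma_{b,2/n}$ and $\rho=n$. The
vectors $\phi(x)=(\phi_\alpha(x))_\alpha$ satisfy
\[
  \|\phi(x)\|_2\geq L^{-1/2},\qquad
  \|\phi(x)-\phi(y)\|_2\leq 2\sqrt{2L}\,\delta/n.
\]
So the unit vectors $\xi(x)=\phi(x)/\|\phi(x)\|_2$ satisfy
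$\|\xi(x)-\xi(y)\|_2\leq4\sqrt2\,L\delta/n$. Define a finitely supported
probability measure on $V$ by
\[
  P^n_x(b,v)=\sum_{\alpha\,:\,v_\alpha=v}\xi_\alpha(x)^2 .
\]
Once more by the Cauchy--Schwarz inequality,
\begin{equation}\label{step}
  \aff\bigl(P^n_x(b,\cdot),P^n_y(b,\cdot)\bigr)
  \geq\langle\xi(x),\xi(y)\rangle\geq1-16L^2\delta^2/n^2 .
\end{equation}
By (\ref{cone1}) and Lemma~\ref{partition}(3) there is $D\geq1$,
independent of $n$, $b$ and $x$, such that
\[
  P^n_x(b,v)\neq0\quad\Longrightarrow\quad
  d'(v,x)\leq(1-2/n)\,d'(b,x)+D.
\]
In particular, if $d'(b,x)\leq Dn$ then $d'(v,x)\leq D(n-1)$.

Fix a vertex $o$. For integers $N>m\geq1$ let $\mu_x^{N,m}$ be the measure
obtained from the point mass at $o$ by applying in turn the kernels
$P^N_x,P^{N-1}_x,\dots,P^{m+1}_x$. If $N\geq d'(o,x)$ then, by what we
have just seen, it is supported within $d'$-distance $Dm$ of $x$. By
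(\ref{affinity}) and (\ref{step}) the step with index $n$ lowers the
affinity of the measures for $x$ and $y$ by at most $16L^2\delta^2/n^2$.
Since $\sum_{n>m}n^{-2}\leq1/m$, we obtain, whatever the value of $N$,
\[
  \aff(\mu_x^{N,m},\mu_y^{N,m})\geq1-16L^2\delta^2/m,
  \qquad
  \|\mu_x^{N,m}-\mu_y^{N,m}\|_1\leq12L\delta/\sqrt m .
\]

Finally we average over the starting time. Put
$N(x)=m+\lceil d'(o,x)\rceil$ and
\[
  f_x=\frac1m\sum_{N=N(x)+1}^{N(x)+m}\mu_x^{N,m}.
\]
This is a finitely supported probability measure, supported within
$d'$-distance $Dm$ of $x$. As $|N(x)-N(y)|\leq\delta+1$, we have
\[
  \|f_x-f_y\|_1\leq\frac{12L\delta}{\sqrt m}+\frac{2(\delta+1)}{m}.
\]
Taking $m$ large completes the proof.
\end{proof}

\section{Permanence}\label{permanence}

Let a countable group $\Gamma$ act on a finite dimensional, uniformly
acyclic complex $X$ with base vertex $o$. Give $\Gamma$ a proper left
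invariant metric. For a non-empty finite set $K\subset V$ write $\Gamma_K$
for the subgroup preserving $K$. It has a subgroup of finite index which
fixes a vertex.

The next theorem is an induction principle, which says that the coarse
stabilisers are assembled from cosets of the groups $\Gamma_K$. It is a
relative form of the passage from thin to scattered subsets of a group
\cite{BPS}.

\begin{thm}\label{induction}
Let $\cC$ be a collection of subsets of $\Gamma$ which contains the empty
set and has the following property.
\begin{itemize}
\item[$(*)$] If $Z\subset\Gamma$, if $K\subset V$ is finite and non-empty,
  and if $Z\cap Zs^{-1}\in\cC$ for every $s\notin\Gamma_K$, then
  $Z\in\cC$.
\end{itemize}
Then $\cC$ contains every coarse stabiliser $W_R$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{centre} to sets of diameter at most $2R$. For a
non-empty finite set $B\subset\Gamma$ put
\[
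  Z_B=\{\,g\in\Gamma: gB\subset W_R\,\},
\]
and call $B$ {\it bad\/} if $Z_B\notin\cC$. If $B$ is bad then $Z_B$ is
non-empty, so that $Bo$ has diameter at most $2R$.

Suppose that $W_R\notin\cC$. Then $\{1\}$ is bad, and we may choose a bad
set $B$ with $h(Bo)$ as large as possible. Let $K=K(Bo)$. We have
$Z_B\cap Z_Bs^{-1}=Z_{B\cup sB}$, so by $(*)$ there is $s\notin\Gamma_K$
for which $B\cup sB$ is bad. By maximality, and by
Theorem~\ref{centre}(1) and (4), the sets $Bo$, $sBo$ and $Bo\cup sBo$
have the same height. Hence
\[
  K=K(Bo\cup sBo)=K(sBo)=sK,
\]
which contradicts the choice of $s$.
\end{proof}

Now let $\cP$ be one of the following properties of a subspace of
$\Gamma$: Property~$A$; coarse embeddability in Hilbert space; asymptotic
dimension at most $n$; finite decomposition complexity. Each is a coarse
invariant, and passes to subspaces and to finite unions. Each also
satisfies the following {\it union theorem\/}; see \cite{DG} for the
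first two, \cite{BD1} for the third and \cite{GTY} for the fourth.

\begin{quote}
Let $Z=\bigcup Z_i$, where the $Z_i$ are isometric to subspaces of a
single space with $\cP$. Suppose that for every $r$ there is a subspace
$Y\subset Z$ with $\cP$ such that the sets $Z_i\setminus Y$ are at
pairwise distance greater than $r$. Then $Z$ has $\cP$.
\end{quote}

\begin{thm}\label{stabilisers}
Every coarse stabiliser has $\cP$ if and only if every vertex stabiliser
has $\cP$.
\end{thm}

\begin{proof}
One direction holds because $\Gamma_v\subset W_{2d(o,v)}$. For the other,
suppose that the vertex stabilisers have $\cP$, so that every $\Gamma_K$
does. We verify $(*)$ for the collection $\cC$ of subsets of $\Gamma$
having $\cP$.

Let $Z$ and $K$ be as in $(*)$, and let the $Z_i$ be the intersections of
$Z$ with the left cosets of $\Gamma_K$. Given $r$, let $Y$ be the union of
the sets $Z\cap Zs^{-1}$ over the finitely many $s\notin\Gamma_K$ within
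distance $r$ of the identity. Then $Y$ has $\cP$. If $g\in Z\setminus Y$
and $gs\in Z$ are within distance $r$ of each other, then $s\in\Gamma_K$
by the definition of $Y$, and so $g$ and $gs$ belong to the same $Z_i$.
By the union theorem $Z$ has $\cP$.
\end{proof}

\begin{proof}[Proofs of Theorems A, B and C]
We use two known results about a countable group $\Gamma$ acting by
isometries on a metric space $V$. First, if $V$ has Property $A$ and every
coarse stabiliser has Property $A$, or every coarse stabiliser is coarsely
embeddable, then $\Gamma$ has the same property \cite{DG}. Second, if
$\asdim W_R\leq n$ for every $R$ then $\asdim\Gamma\leq\asdim V+n$. This
is proved in \cite{BD2} for finitely generated groups, and extends to
countable groups because their asymptotic dimension is the supremum of
that of their finitely generated subgroups \cite{DS}.

Theorem~\ref{stabilisers} and the first result give Theorem~A, since
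exactness passes to subgroups. Theorem~B follows from Theorem~A and
Theorem~\ref{propertyA}. The versions for coarse embeddability are
obtained in the same way. Theorem~\ref{stabilisers} and the second result
give the inequality in Theorem~C, and its last assertion is
Proposition~\ref{hyperbolic}.
\end{proof}

\begin{rem}
We have not decided whether every complex as in Theorem~B has finite
asymptotic dimension. If so, Theorem~C would give a finite bound for all
of them.
\end{rem}

\section{Applications and examples}\label{applications}

We first record some concrete cases of Theorem~B.

\begin{thm}\label{concrete}
Let a countable group $\Gamma$ act on one of the following:
\begin{enumerate}
\item a finite dimensional systolic complex;
\item a Helly graph with cliques of bounded size;
\item a contractible simplicial $2$-complex satisfying a linear
  isoperimetric inequality;
\item a $\CAT(0)$ $M_\kappa$-polyhedral complex with finitely many shapes,
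  the action being by cellular isometries.
\end{enumerate}
Then $\Gamma$ is exact, or coarsely embeddable in Hilbert space, if and
only if all of its vertex stabilisers have the same property.
\end{thm}

\begin{proof}
The first three cases follow at once from Proposition~\ref{examples}. In
the fourth, the second barycentric subdivision is a simplicial complex
with finitely many shapes \cite[Chapter~I.7]{BH}. Projective coordinates
identify its simplices with regular Euclidean ones by uniformly
bi-Lipschitz maps which agree on faces, so Proposition~\ref{examples}(1)
applies. The stabiliser of a new vertex preserves a cell, and therefore
has a subgroup of finite index fixing an original vertex.
\end{proof}

By a theorem of Wright, the asymptotic dimension of a finite dimensional
$\CAT(0)$ cube complex $X$ is at most its dimension \cite{Wright}.
Subdividing as above, we obtain from Theorem~C that
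\[
  \asdim\Gamma\leq\dim X+\sup_v\,\asdim\Gamma_v
\]
for every countable group acting on $X$. Equality holds when
$\Z^n\times\Z^m$ acts on the standard cubing of $\mathbb R^n$ through its
first factor.

We finish by showing that each hypothesis of Theorem~A is needed. Note
that a complex of finite diameter has Property $A$ and is coarsely
conical.

\begin{prop}
For each of the following there is a finitely presented non-exact group
acting, with exact vertex stabilisers, on a complex of the kind described:
\begin{enumerate}
\item finite dimensional and uniformly acyclic;
\item uniformly acyclic and of finite diameter;
\item finite dimensional, contractible and of finite diameter.
\end{enumerate}
In \textup{(1)} and \textup{(3)} the action is cocompact.
\end{prop}

\begin{proof}
Sapir has constructed a finite aspherical complex whose fundamental group
$G$ does not embed coarsely in Hilbert space, and so is not exact
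\cite{Sapir}. We may take the complex to be simplicial.

(1) The group $G$ acts freely on the universal cover. This is uniformly
acyclic, being contractible and having only finitely many orbits of
connected cycles of each size.

(2) Let $G$ act on the complex whose simplices are all the non-empty
finite subsets of $G$. Any cycle is filled by coning it to a vertex.

(3) Let $\pi\colon F\to G$ be a surjection from a free group of finite
rank, and put $\Gamma=G\times F$. The subgroups
\[
  F_1=\{\,(\pi(f),f):f\in F\,\},\qquad F_2=\{1\}\times F
\]
are free, and $\Gamma=F_1F_2$. Take a finite aspherical simplicial complex
with fundamental group $\Gamma$. After attaching mapping cylinders we may
assume that it contains two disjoint connected graphs whose fundamental
groups map isomorphically onto $F_1$ and $F_2$, up to conjugacy. Their
preimage in the universal cover is a disjoint union of trees. Let $X$ be
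obtained by attaching a cone to each of these trees.

Then $X$ is finite dimensional and contractible, and $\Gamma$ acts
cocompactly on it. Each vertex stabiliser is trivial or conjugate to some
$F_i$, and hence is exact. Each $F_i$ fixes a cone point $v_i$, and so
moves a base vertex $o$ by at most $2d(o,v_i)$. Since $\Gamma=F_1F_2$ the
orbit $\Gamma o$ is bounded, and by cocompactness so is $X$. But $\Gamma$
contains $G$, and is not exact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} T.~Banakh, I.~Protasov and S.~Slobodianiuk,
\emph{Scattered subsets of groups}, Ukrainian Math. J. \textbf{67} (2015).

\bibitem{Bell} G.~Bell, \emph{Asymptotic properties of groups acting on
complexes}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{BD1} G.~Bell and A.~Dranishnikov, \emph{On asymptotic dimension
of groups}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{BD2} G.~Bell and A.~Dranishnikov, \emph{A Hurewicz-type theorem
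for asymptotic dimension and applications to geometric group theory},
Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem{BCGO} M.~Blufstein, V.~Chepoi, H.~Gui and D.~Osajda,
\emph{Fit systolic groups, exactly}, arXiv:2602.16472.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{BCGNW} J.~Brodzki, S.~Campbell, E.~Guentner, G.~Niblo and
N.~Wright, \emph{Property A and $\CAT(0)$ cube complexes}, J. Funct. Anal.
\textbf{256} (2009).

\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai and
D.~Osajda, \emph{Helly groups}, Geom. Topol. \textbf{29} (2025).

\bibitem{DG} M.~Dadarlat and E.~Guentner, \emph{Uniform embeddability of
relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{612} (2007).

\bibitem{DS} A.~Dranishnikov and J.~Smith, \emph{Asymptotic dimension of
discrete groups}, Fund. Math. \textbf{189} (2006).

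\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on
$3$-chromatic hypergraphs and some related questions}, Infinite and finite
sets, North-Holland, 1975.

\bibitem{FO} T.~Fukaya and S.~Oguni, \emph{A coarse Cartan--Hadamard
theorem with application to the coarse Baum--Connes conjecture},
J. Topol. Anal. \textbf{12} (2020).

\bibitem{GPPTW} X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer and
U.~Wagner, \emph{Bounding Helly numbers via Betti numbers}, A journey
through discrete mathematics, Springer, 2017.

\bibitem{GN} E.~Guentner and G.~Niblo, \emph{Complexes and exactness of
certain Artin groups}, Algebr. Geom. Topol. \textbf{11} (2011);
arXiv:1008.3925.

\bibitem{GTY} E.~Guentner, R.~Tessera and G.~Yu, \emph{Discrete groups
with finite decomposition complexity}, Groups Geom. Dyn. \textbf{7}
(2013).

\bibitem{HR} N.~Higson and J.~Roe, \emph{Amenable group actions and the
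Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000).

\bibitem{HH} C.~Horbez and J.~Huang, \emph{Boundary amenability and
measure equivalence rigidity among two-dimensional Artin groups of
hyperbolic type}, arXiv:2004.09325.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\c{a}tkowski, \emph{Simplicial
nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{104} (2006).

\bibitem{Kak} S.~Kakutani, \emph{On equivalence of infinite product
measures}, Ann. of Math. \textbf{49} (1948).

\bibitem{Lang} U.~Lang, \emph{Injective hulls of certain discrete metric
spaces and groups}, J. Topol. Anal. \textbf{5} (2013).

\bibitem{Lec} J.~L\'ecureux, \emph{Amenability of actions on the boundary
of a building}, Int. Math. Res. Not. (2010).

\bibitem{Had} \emph{Linear isoperimetric inequalities in cocompact
Hadamard spaces}, preprint, arXiv:2612.22848.

\bibitem{OP} D.~Osajda and P.~Przytycki, \emph{Boundaries of systolic
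groups}, Geom. Topol. \textbf{13} (2009).

\bibitem{Oz} N.~Ozawa, \emph{Amenable actions and exactness for discrete
groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000).

\bibitem{Oz2} N.~Ozawa, \emph{Boundary amenability of relatively
hyperbolic groups}, Topology Appl. \textbf{153} (2006).

\bibitem{Sapir} M.~Sapir, \emph{A Higman embedding preserving
asphericity}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{Wright} N.~Wright, \emph{Finite asymptotic dimension for
$\CAT(0)$ cube complexes}, Geom. Topol. \textbf{16} (2012).

\bibitem{Yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces
which admit a uniform embedding into Hilbert space}, Invent. Math.
\textbf{139} (2000).

\end{thebibliography}

\end{document}
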